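# Attractors and transients of random neuronal networks: the critical mean degree is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete neuronal network model of Terman, Ahn, Wang and Just on the random digraph $D(n,c/n)$, with refractory period $p$ and firing threshold 1. Just and Ahn proved that for $c>p+1$ the attractor length is bounded in probability and the transient is at most polynomial. They conjectured that the first statement holds for all $c>1$. We prove this for every $p$, and show that the transient has order exactly $\ln n$. We also show that for $c=1-n^{-\beta}$, $0<\beta<1/3$, the attractor length is $\exp(\Theta(\ln^2 n))$. The lower bound holds throughout the critical window, including $c=1$.

## 1. Model, previous work and results

Fix an integer $p\ge1$ and put $\kappa=p+1$. In a digraph, $j$ is an *input* of $i$ if $j\to i$ is an arc. Each vertex has a state $s_i(t)\in\{0,\dots,p\}$. It *fires* in state $0$ and *rests* in state $p$. The update rule of [2], with all thresholds equal to 1, is
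$$
s_i(t+1)=\begin{cases}s_i(t)+1&\text{if }s_i(t)<p,\\ 0&\text{if $i$ rests and some input fires at time }t,\\ p&\text{otherwise.}\end{cases}
$$
The digraph $D$ has $n$ vertices and no loops, and its arcs are present independently with probability $c/n$. Initial states are independent and uniform. Let $\alpha$ be the eventual period of the trajectory, and $\tau$ the time at which it becomes periodic. "Whp" means with probability tending to 1 as $n\to\infty$.

### Previous results

The best results I know of are those of Just and Ahn [1], which build on [3]. In the numbering of the arXiv version, they give the following for this model.

- For $c<1$, $\alpha$ is bounded in probability and $\tau$ has order $\ln n$ (Theorem 1).
- For $c>1$, $\tau=\Omega(\ln n)$. If also $p=1$, then $\alpha>1$ whp (Theorem 2).
- For $c>p+1$, $\alpha$ is bounded in probability and $\tau=O(n^{k(c,p)})$ (Theorem 3).
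- For $c=1-n^{-\beta}$ with $0<\beta<1/4$, $\tau$ is $\Omega(n^\beta)$ and $O(n^\beta\ln n)$. If also $p=1$, then $\alpha$ is superpolynomial (Theorem 4).

They conjectured that $c>p+1$ can be weakened to $c>1$ for attractors. They also asked for the order of $\tau$ when $c>1$, and for the behaviour in the rest of the critical window.

For the *undirected* analogue with $p=2$, the value $p+1$ is a true threshold. Gravner, Lyu and Sivakoff [4, Theorem 7] showed that on a Galton–Watson tree with uniform initial states, the maximal firing rate is attained exactly when the branching number is at least 3. The directed model turns out to behave differently.

### New results

**Theorem 1.** Fix $p\ge1$ and $c>1$. There are positive constants $C_0,C_1,C_2$ such that:

(a) $P(\alpha>d)\le C_0/\ln d+o(1)$ for every $d\ge2$. In particular, $\alpha$ is bounded in probability.

(b) Whp $C_1\ln n\le\tau\le C_2\ln n$.

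(c) Whp every vertex reachable from the giant strong component eventually fires every $p+1$ steps.

**Theorem 2.** Fix $p\ge1$. Let $c=c_n\to1$ and $\Lambda=\ln\min\{n,1/|c-1|\}$.

(a) Whp $\ln\alpha\ge C_3\Lambda^2$, where $C_3=C_3(p)>0$. In particular, $\alpha\ge n^{C_3\ln n}$ at $c=1$.

(b) If $c\le1-n^{-\beta}$ for a fixed $\beta<1/3$, then whp $\ln\alpha\le4\Lambda^2$.

(c) If $c=1-n^{-\beta}$ with $0<\beta<1/4$, then whp $\tau\ge C_4n^\beta\ln n$, where $C_4=C_4(p,\beta)>0$.

Theorem 1 proves the conjecture and determines the order of $\tau$. Theorem 2(c) matches the upper bound of [1]. By Theorem 2(a,b), as $c\uparrow1$ the attractor is superpolynomial precisely when $\ln\frac1{1-c}\gg\sqrt{\ln n}$. I do not prove an upper bound on $\alpha$ at $c=1$, and I do not treat unequal refractory periods or larger thresholds.

### Method

The proof in [1] finds a cycle that fires at the maximal rate from time 0, and this is what requires $c>p+1$. We show that for every $c>1$ the dynamics itself creates such cycles (Sections 3 and 4). We then show that the vertices that have not reached the maximal rate by a large constant time span a subcritical digraph (Section 5).

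## 2. Deterministic facts

A vertex $i$ *pauses* at time $t$ if $s_i(t)=s_i(t+1)=p$. At all other times its state increases by 1 modulo $\kappa$. Part (b) of the next lemma extends an observation of [1] about minimally cycling vertices.

**Lemma 1.** Let $j\to i$ be an arc.

(a) If $j$ fires at time $t\ge p$, then $i$ fires at some time in $[t-p+1,t+1]$. If moreover no input of $i$ fires in $[t-p,t-1]$, then $i$ fires at $t+1$.

(b) In any time interval, $i$ has at most $p$ more pauses than $j$.

(c) If $i$ pauses at $t\ge2p$, then some input of $i$ pauses at $t-1$.

(d) If $s_i(t+1)=s_j(t)$ and $j$ has no pause in $[t,t+r)$, then $i$ has no pause in $[t+1,t+1+r)$.

*Proof.* (a) A vertex that does not rest at time $t\ge p$ has fired in $[t-p+1,t]$. Both claims follow.

(b) Let $d(t)\in\{0,\dots,p\}$ be the residue of $s_i(t)+1-s_j(t)$. If $i$ pauses at $t$, then $d(t)\ne0$. So the integer
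$$d(t)-\mathbf 1[i\text{ pauses at }t]+\mathbf 1[j\text{ pauses at }t]$$
is nonnegative. It is congruent to $d(t+1)$, hence at least $d(t+1)$. Sum over the interval.

(c) Suppose the last firing of $i$ in $[1,t]$ is at time $r$, and let $j'$ be an input that fired at $r-1$. Then $r+p\le t$ and no input fires in $[r+p,t]$. So $j'$ rests throughout $[r+p-1,t]$. If $i$ does not fire in $[1,t]$, then no input fires in $[p,t]$, so all inputs rest throughout $[2p-1,t]$.

(d) Suppose $j$ does not pause at $t$. Checking the cases $s_j(t)<p$ and $s_j(t)=p$ shows that $i$ does not pause at $t+1$, and that $s_i(t+2)=s_j(t+1)$. Iterate. ∎

A *trace* of length $t$ is a walk $w_0\to\dots\to w_t$ along which $s_{w_r}(r)$ is constant. This constant is its *value*, and $w_0$ is its *source*.

**Lemma 2.** (a) If the source of a trace of length $t$ has no pause in $[0,r)$, then its endpoint has no pause in $[t,t+r)$.

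(b) Let $w_0\to\dots\to w_t$ be a trace of value $a$, and let $x\to w_0$ with $s_x(0)\equiv a+1\pmod\kappa$. Then $w_t$ does not pause at $t$, and $x\to w_0\to\dots\to w_t$ is a trace.

(c) A vertex fires at $t+1$ if and only if it ends a trace of length $t$ and value $p$ whose source has an input with initial state 0. In particular, a vertex that fires at time $t$ ends a walk of length $t$.

*Proof.* Part (a) follows from Lemma 1(d). In (b), $w_0$ does not pause at 0. Hence $w_r$ does not pause at $r$, and $s_{w_r}(r+1)\equiv a+1$. This also gives "if" in (c). For "only if", follow the firing backwards to obtain a walk $x\to w_0\to\dots\to w_t$ in which $x$ fires at 0 and $w_r$ fires at $r+1$. Then $w_r$ rests at time $r$. ∎

## 3. The dynamics on a Galton–Watson tree

Let $\mathbb T$ be a Poisson($c$) Galton–Watson tree with independent uniform initial states. The inputs of a vertex are its children. Let $f(t)$ be the probability that the root fires at time $t$, and put $b=ce^{-c}$.

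A chain of $t$ initially resting vertices with one child each, followed by an initially firing vertex, shows that
$$f(t)\ge(b/\kappa)^t/\kappa.\tag{1}$$
For $t\ge p$, the root fires at $t+1$ if exactly one child fires at $t$ and none fires in $[t-p,t-1]$. A child fires at most once in $[t-p,t]$, so
$$f(t+1)\ge cf(t)\exp\Big(-c\sum_{r=0}^pf(t-r)\Big)\ge bf(t)\qquad(t\ge p).\tag{2}$$
Substituting the second bound into the first gives
$$f(t+1)\ge cf(t)\exp\big(-c\kappa b^{-p}f(t)\big)\qquad(t\ge2p).\tag{3}$$

From here until Section 7, fix $c>1$. Let $S$ be the event that $\mathbb T$ is infinite, and let $\rho=P(S)$. We use the standard facts $1-\rho=e^{-c\rho}$ and $ce^{-c\rho}<1$.

By (3), $f(t+1)\ge f(t)$ whenever $t\ge 2p$ and $f(t)$ is below a fixed positive constant. Together with (1) and (2), this gives
$$\inf_t f(t)>0.\tag{4}$$

The next proof compares the root with its children, in the spirit of Dekking and Host [6].

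**Lemma 3.** Conditionally on $S$, the expected total number of pauses of the root is finite.

*Proof.* Since $P(t\le\text{height}<\infty)\to0$, (4) and Lemma 2(c) give $\varepsilon_0>0$ and $t_0\ge2p$ such that
$$P(\text{root fires at }t\mid S)\ge\varepsilon_0\qquad(t\ge t_0).$$
Choose $k\ge1$ with $k(1-\varepsilon_0)^{k-1}\le1/2$. Let $A$ be the event that the root has exactly $k$ children and all of them have infinite subtrees. Put $a=P(A\mid S)>0$. Let $M(t)$ be the number of pauses of the root in $[0,t)$, and let $m(t)=E[M(t)\mid S]$.

On $S\setminus A$, apply Lemma 1(b) to the first child with an infinite subtree. Given the number of children and which of them have infinite subtrees, this subtree is distributed as $\mathbb T$ conditioned on $S$. Hence
$$E[M(t)\mid S\setminus A]\le m(t)+p.$$

Given $A$, the $k$ subtrees are independent copies of $\mathbb T$ conditioned on $S$. By Lemma 1(c), a pause at $u\ge t_0$ requires one child to pause at $u-1$ and the others not to fire at $u$. Thus
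$$P(\text{pause at }u\mid A)\le\tfrac12P(\text{pause at }u-1\mid S),$$
and $E[M(t)\mid A]\le t_0+m(t)/2$.

Combining the two bounds gives $m(t)\le(1-a)(m(t)+p)+a(t_0+m(t)/2)$. So $m(t)\le2p/a+2t_0$ for all $t$. ∎

**Lemma 4.** $q_0:=\min_aP(\text{root never pauses}\mid s_{\rm root}(0)=a)$ is positive.

*Proof.* It suffices that some child fires at each time congruent to $p-a$ modulo $\kappa$. Take a large $t$ in this class. By (4) and Lemma 3, a child has positive probability of firing at $t$ and never pausing afterwards. By (1), each earlier time in the class is covered by a further child with positive probability. ∎

Let $Z_t$ be the number of traces of length $t$ that end at the root. Their sources are distinct vertices of generation $t$.

**Lemma 5.** For every $K$, $P(S,\ Z_t\le K)\to0$ as $t\to\infty$.

*Proof.* Condition on generations $0,\dots,t$ and their initial states. These determine $Z_t$ and the state of the root at time $t$. If the root rests at $t$, then by Lemma 2(c) it pauses at $t$ with conditional probability $e^{-cZ_t/\kappa}$. Therefore
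$$e^{-cK/\kappa}P(\text{height}\ge t,\ \text{root rests at }t,\ Z_t\le K)\le P(\text{height}\ge t,\ \text{root pauses at }t).$$
The right side tends to 0 by Lemma 3. This proves the case $r=0$ of the statement
$$\text{for every }K,\qquad P(S,\ \text{root rests at }t,\ Z_{t+r}\le K)\to0.\tag{5}$$

By Lemma 2(b), given generations $0,\dots,u$, the variable $Z_{u+1}$ dominates a Poisson($cZ_u/\kappa$) variable. So $P(Z_u>K',\ Z_{u+1}\le K)\to0$ as $K'\to\infty$, uniformly in $u$. By induction, (5) holds for every $r$. Since the root rests at least once in any $\kappa$ consecutive times, the lemma follows. ∎

## 4. Certifying that a vertex of $D$ never pauses again

The *data* of a vertex are its initial state and its set of inputs. The data of different vertices are independent, and we reveal them adaptively. We maintain a set of *used* vertices. It contains all vertices with revealed data, and any others that we choose to reserve.

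A *search to depth $R$* starts at a vertex whose inputs are unrevealed, and proceeds generation by generation. It reveals the inputs of the whole current generation. It *aborts* if these include a used or repeated vertex, or would bring the size of the search above $\ln n$. Otherwise they form the next generation: they become used and their initial states are revealed.

Suppose $R$ is fixed and at most $n^{0.9}$ vertices are used. Then, uniformly in the past, the search can be coupled so that with probability $1-o(1)$ it does not abort and equals the first $R$ generations of $\mathbb T$. (The initial state of the root is prescribed if it is already known.) Indeed, the in-degrees converge to Poisson($c$), and a collision has probability $O(n^{-0.1}\ln n)$.

**Lemma 6 (the test).** Let $\eta>0$. For every sufficiently large fixed $H$, the following holds for all large $n$. Suppose at most $n^{0.8}$ vertices are used and the data of $w$ are unrevealed. There is a test that uses at most $n^{0.7}$ new vertices, reveals no data of previously used vertices other than $w$, and has three possible outcomes:

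- *short*, which guarantees that no walk of length $H$ ends at $w$;
- *steady*, which guarantees that $w$ has no pause at any time $\ge H$;
- *failure*.

Conditionally on the past, $P(\text{failure})\le\eta$ and $P(\text{steady})\ge\rho-\eta$.

*Proof.* Put $q=q_0/3$ and $J=\lceil2/q\rceil$. A root that never pauses has an infinite tree. So by Lemmas 4 and 5 there is a multiple $L$ of $\kappa$ such that, in $\mathbb T$,
$$P(\text{root has no pause before }L,\ Z_L\ge J\mid s_{\rm root}(0)=a)\ge2q\quad\text{for all }a.\tag{6}$$

Write $x\Rightarrow y$ if $y$ has no pause before $L$ and $x$ is the source of a trace of length $L$ ending at $y$. Then $s_x(0)=s_y(L)=s_y(0)$. By Lemma 2(a), if $x$ has no pause before $r$, then $y$ has none before $r+L$. Consequently, **every vertex reachable by $\Rightarrow$ from a $\Rightarrow$-cycle never pauses.**

*A trial.* Let $x$ have initial state $a$ and unrevealed inputs. We look for such a cycle by depth-first search, as in [7]. Start with a stack containing $x$. Repeat the following step at most $n^{0.6}$ times, stopping if the stack is empty.

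1. Remove the top vertex $y$ and search from it to depth $L$.
2. Suppose the search finds a path $w_{L-1}\to\dots\to w_0=y$ with $s_{w_r}(0)\equiv a+r$ for all $r$, and an ancestor of $y$ (as defined in item 3) is an input of $w_{L-1}$. Then stop and declare *success*.
3. Otherwise, suppose the search does not abort, and shows that $y$ has no pause before $L$ and ends at least $J$ traces of length $L$. Then put $J$ of their sources on the stack. Their *ancestors* are $y$ and the ancestors of $y$.

All stacked vertices have initial state $a$. In item 2, $L$ applications of Lemma 2(b) show that the ancestor $x'$ in question satisfies $x'\Rightarrow y$. This closes a $\Rightarrow$-cycle from which $x$ is reachable. So success guarantees that $x$ never pauses.

By (6), each step succeeds or stacks $J$ vertices with conditional probability at least $q$. Until success, the stack size therefore dominates a random walk started at 1 with drift $qJ-1\ge1$. With some probability $2\gamma>0$, this walk exceeds $r/2$ after $r$ steps for every $r$.

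The stack contains at most $J$ vertices with any given number of ancestors, and its top vertex has the most. So whenever the stack has at least $n^{0.6}/4$ vertices, its top vertex has at least $n^{0.6}/(4J)$ ancestors. The path in item 2 is found with probability bounded below, so such a step succeeds with conditional probability $\Omega(n^{-0.4})$. The probability that $n^{0.6}/3$ such steps occur without success is $o(1)$. Hence a trial succeeds with conditional probability at least $\gamma$.

*The test.* Choose $K$ with $(1-\gamma)^K<\eta/3$, and search from $w$ to depth $H$. If the search does not abort and generation $H$ is empty, report *short*. If it does not abort and finds at least $K$ traces of length $H$ ending at $w$, run trials from $K$ of their sources in turn. Report *steady* if one succeeds; this is justified by Lemma 2(a). In all other cases report *failure*.

The failure probability is at most
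$$P(\text{height}(\mathbb T)\ge H,\ Z_H<K)+\eta/3+o(1),$$
which is below $2\eta/3$ for large $H$ by Lemma 5. Also $P(\text{short})\le1-\rho+o(1)$. The test uses $O(n^{0.6}\ln n)$ vertices. ∎

## 5. The vertices that pause late are subcritical

**Proposition 7.** There are constants $T$, $C$ and $\theta\in(0,1)$ with the following property. Let $U$ be the set of vertices that pause at some time $\ge T$. For large $n$, for $k\le\ln^2n$, and for distinct vertices $v_0,\dots,v_k$,
$$P(v_0,\dots,v_k\in U\mid v_k\to v_{k-1}\to\dots\to v_0)\le C(\theta/c)^k.$$
The same bound holds if we also condition on an arc into $v_k$.

*Proof.* Work under the stated conditioning. We never examine the inputs of $v_k$, so the last sentence needs no separate argument. For $m<k$, let $\Delta_m$ be the in-degree of $v_m$. The inputs of $v_m$ other than $v_{m+1}$ are its *side inputs*.

Call an event *negligible* if its probability is at most $C(\theta/c)^k$ for some constants $C$ and $\theta<1$. Steps 1, 2 and 5 use separate explorations, each of which begins by reserving the path.

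**Step 1: many path vertices have a steady side input.** Choose $\eta_0>0$ with $ce^{-c(\rho-\eta_0)}<1$. Let $T_0\ge1$ be a value of $H$ allowed by Lemma 6 for $\eta_0$. Call $m$ *anchored* if some side input of $v_m$ has no pause at times $\ge T_0$.

For $m=0,\dots,k-1$ in turn, reveal the side inputs of $v_m$. Give up on $m$ if there are more than $\ln n$ of them or one is already used. Otherwise reserve them and test each one. In total at most $n^{0.8}$ vertices are used.

Given the past, the probability of finding no steady side input of $v_m$ is at most $e^{-c(\rho-\eta_0)}+o(1)$. This is at most some constant $\pi<1/c$. So the probability of having fewer than $\delta k$ anchored indices is at most
$$\sum_{i\le\delta k}\binom ki\pi^{(1-\delta)k}.$$
Fix $\delta>0$ small enough to make this negligible.

Now define
$$\delta_0=(b/\kappa)^{T_0+p}q_0/\kappa,\qquad\lambda=1+c\delta_0/2,\qquad g=\frac{\delta\ln\lambda}{\kappa},$$
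and fix $\zeta\in(0,1)$ with $1+\lambda\zeta\le e^{g/4}$. None of these constants depends on the parameter $H$ chosen next.

**Step 2: exceptional side inputs are rare.** Call a vertex *tall* if a walk of length $H$ ends at it. Call $m$ *exceptional* if $v_m$ has a tall side input that pauses at some time $\ge H$. We claim that, for a suitable $H\ge T_0+\kappa$,
$$\prod_{m\text{ exceptional}}\frac{\Delta_m}{\zeta}\le e^{gk/4}\tag{7}$$
holds outside a negligible event.

Choose $\nu$ with $e^{\nu g/4}\ge4c$. Explore as in Step 1, using the test with parameters $\eta$ and $H$. Put $Y_m=\Delta_m/\zeta$ if we give up on $m$ or one of its tests fails, and put $Y_m=1$ otherwise. The first case includes every exceptional $m$, and has conditional probability at most $c\eta+o(1)$.

Given the past, $\Delta_m-1$ is Binomial$(n-2,c/n)$. By Cauchy–Schwarz, $E[Y_m^\nu\mid\text{past}]\le2$ if $\eta$ is small enough. Fix such an $\eta$ and a corresponding $H$. By Markov's inequality, (7) fails with probability at most $2^k(4c)^{-k}$, which is negligible.

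**Step 3: local weights.** Put $T=H+(\kappa+1)\kappa$. Let $T'$ be one of the $\kappa$ numbers $H+2\kappa,H+3\kappa,\dots,T$. The following definitions apply both in $D$ and in $\mathbb T$.

- An input $j$ of $v$ is a *driver* if, for some $t\in[H,T')$, $j$ fires at $t$ and $v$ fires at $t+1$.
- If $v$ has exactly one driver, that driver is its *leader*. If $v$ has no driver and exactly one tall input, that input is its leader. Otherwise $v$ has no leader.
- A vertex is *regular* if it has at most $p$ pauses in $[T_0,T')$ and none in $[T'-\kappa,T')$.

Give the arc $j\to v$ the weight
$$W(j\to v)=\lambda^{\mathbf 1[v\text{ regular}]}\Big(\mathbf 1[j\text{ is the leader of }v]+\frac{\zeta}{\operatorname{indeg}(v)}\Big)\le2\lambda.$$

In $\mathbb T$, the *type* of a vertex consists of its states at times $0,\dots,T'$, together with the height of its subtree capped at $H$. There are finitely many types. We claim that, for every type $\sigma$ of positive probability,
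$$E\Big[\sum_{j\to\rm root}W(j\to{\rm root})\ \Big|\ \text{root has type }\sigma\Big]\le1+\lambda\zeta.\tag{8}$$
This is immediate if $\sigma$ is not regular. For regular $\sigma$ we must show that $P(\text{root has a leader}\mid\sigma)\le1/\lambda$.

A root of regular type $\sigma$ fires at $t+1$ for exactly one $t\in[T'-\kappa,T')$. It has no pause at any $u\in[T_0,T')$ with $u\equiv t\pmod\kappa$. Indeed, such a $u$ would be less than $t$. The root rests at both $u$ and $t$, so its number of pauses in $[u,t)$ would be a positive multiple of $\kappa$, contradicting regularity.

Call a subtree *special* if its root fires at $t$, and fires only at times that are $\ge T_0$ and congruent to $t$. A subtree is special with probability at least $\delta_0$. To see this, take $r\in[T_0,T_0+p]$ congruent to $t$. Use a chain of $r$ initially resting vertices with one child each, followed by an initially firing vertex that never pauses.

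Adding a special child to a root of type $\sigma$ does not change its type. The new child never fires at a pause of the root before $T'$, and the root was already tall. The new child is a driver. If the root had a leader, it had exactly one driver, and now it has exactly two.

The subtrees of the children form a Poisson process whose intensity is $c$ times the law of $\mathbb T$. Count the special children whose deletion leaves a root of type $\sigma$ with a leader. The Mecke formula [10, Theorem 4.1] for this count gives
$$c\delta_0\,P(\text{type }\sigma,\ \text{leader})\le2P(\text{type }\sigma,\ \text{exactly two drivers})\le2P(\text{type }\sigma,\ \text{no leader}).$$
This proves (8).

**Step 4: a path in $U$ has large weight.** Suppose that $v_0,\dots,v_k\in U$, that at least $\delta k$ indices are anchored, and that (7) holds. Write $W_m=W(v_{m+1}\to v_m)$.

Let $m<k-H$ be non-exceptional. We show that $v_{m+1}$ is the leader of $v_m$, for every choice of $T'$.

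A side input that is a driver is tall, so it has no pause at times $\ge H$. By Lemma 1(d), $v_m$ would then have no pause at times $\ge T'$, contradicting $v_m\in U$. So only $v_{m+1}$ can be a driver, and we are done if there is a driver.

Suppose there is none. A tall side input would fire in $[H+p,H+2p]$. By Lemma 1(a), $v_m$ would then fire in $[H+1,T']$ and so have a driver. Hence there is no tall side input. Since $m<k-H$, the vertex $v_{m+1}$ is tall, so again it is the leader.

By Lemma 1(b), an anchored $v_m$ has at most $p$ pauses at times $\ge T_0$. The $\kappa=p+1$ windows $[T'-\kappa,T')$ are disjoint, so $v_m$ is regular for at least one $T'$. Thus, for some $T'$, at least $(\delta k-H)/\kappa$ of the vertices $v_m$ with $m<k-H$ are regular. For this $T'$, (7) gives
$$\prod_{m<k-H}W_m\ \ge\ \lambda^{(\delta k-H)/\kappa}e^{-gk/4}=\lambda^{-H/\kappa}e^{3gk/4}.\tag{9}$$

**Step 5: large weight is negligible.** Fix $T'$ and put $R=T+1$. The weight of an arc into $v$ is determined by the upstream neighbourhood of $v$ to depth $R$.

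In $\mathbb T$, the initial state of a vertex and the types of its children determine its type and the weights of its incoming arcs. Given their types, the subtrees of the children are independent copies of $\mathbb T$ conditioned on those types. So (8) can be iterated. With $B=K+R$, this gives
$$E\sum_{u_B\to\dots\to u_0=\rm root}\ \prod_{m<K}W(u_{m+1}\to u_m)\le C_R(1+\lambda\zeta)^K\le C_Re^{gB/4}.\tag{10}$$
Here $C_R$ is the maximum, over types of the root, of the conditional expected size of generation $R$. It does not depend on $K$.

By the Mecke formula, the left side of (10) is $c^B$ times the expectation of the same product on a fixed path $u_B\to\dots\to u_0$, each of whose vertices is the root of an independent copy of $\mathbb T$.

In $D$, split the indices $m<k-H$ into blocks of length $B$, and treat the blocks in turn. From each vertex of the current block, search to depth $R$, ignoring the path arc into it. If no search aborts, the first $K$ weights of the block are determined, and we bound the other $R$ weights by $2\lambda$. If a search aborts, we bound all $B$ weights by $2\lambda$.

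This gives an upper bound for the product over the block that depends only on revealed data. By (10), its conditional expectation given the earlier blocks is at most
$$(2\lambda)^RC_R\,e^{gB/4}c^{-B}+o(1).$$
For a large fixed $K$ and large $n$, this is at most $(e^{g/2}/c)^B$. An incomplete last block contributes a bounded factor. Hence
$$E\prod_{m<k-H}W_m=O\big((e^{g/2}/c)^k\big).$$
By Markov's inequality, (9) has probability $O((e^{-g/4}/c)^k)$. Summing over the $\kappa$ values of $T'$, and adding the negligible events of Steps 1 and 2, completes the proof. ∎

## 6. Proof of Theorem 1

Put $k_0=\lceil2\ln n/\ln(1/\theta)\rceil$. By Proposition 7, the expected number of paths of length $k_0$ in $D[U]$ is at most $Cn\theta^{k_0}=o(1)$. Let $G$ be the event that there is no such path.

Let $X$ be the set of vertices reachable within $D[U]$ from a cycle of $D[U]$, including the cycles themselves. On $G$, each $v_0\in X$ ends a path $v_k\to\dots\to v_0$ in $U$ with $k<k_0$ that has an extra arc $v_m\to v_k$ for some $m<k$. So
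$$E\big[|X|\mathbf 1_G\big]\le\sum_{k<k_0}k\,n^{k+1}(c/n)^{k+1}C(\theta/c)^k=O(1).\tag{11}$$

Call $v$ *settled at $t$* if $s_v(u+\kappa)=s_v(u)$ for all $u\ge t$. Vertices outside $U$ are settled at $T$.

If all inputs of $v$ are settled at $t$, then $v$ is settled at $t+2\kappa$. This is clear if no input fires at a time $\ge t$. Otherwise some input fires in $[t+p,t+2p]$, so $v$ fires in $[t+1,t+2p+1]$ by Lemma 1(a). The input that triggers this firing goes on firing every $\kappa$ steps, and hence so does $v$.

On $G$, the digraph $D[U\setminus X]$ is acyclic, has no path of length $k_0$, and receives no arc from $X$. So every vertex outside $X$ is settled at $t_1=T+2\kappa k_0$. From then on, the pair consisting of $t\bmod\kappa$ and the states on $X$ evolves autonomously, and it determines the whole state. Therefore
$$\alpha\le\kappa^{|X|+1},\qquad\tau\le t_1+\kappa^{|X|+1}.$$
With (11) and Markov's inequality, this proves (a) and the upper bound in (b).

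For the lower bound in (b), let $r=\lceil C_1\ln n\rceil$. Suppose the entire upstream graph of a vertex is a path of length $r$ with initial states $0,p,\dots,p$. This vertex fires at time $r$ and never again, so $\tau>r$.

Explore from an unused vertex, stopping at the first deviation from this pattern. Each attempt uses $O(\ln n)$ vertices. If $C_1$ is small, it finds the pattern with conditional probability at least $n^{-1/4}$. So whp one of $\lfloor\sqrt n\rfloor$ attempts succeeds.

For (c), the giant strong component has linear size whp [5]. If it were contained in $U$, it would be contained in $X$, and by (11) this has probability $o(1)$. So whp it contains a vertex with finitely many pauses. By Lemma 1(b), every vertex downstream also has finitely many pauses. ∎

## 7. Proof of Theorem 2

As in [1], long attractors come from the least common multiple of the periods of many cycles. The argument there uses only cycle lengths that are products of two primes. The next lemma lets us use all lengths.

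### 7.1 The period of one cycle

Take a cycle $v_0\to v_1\to\dots\to v_{\ell-1}\to v_0$, and make each of its vertices the root of an independent copy of $\mathbb T$.

**Lemma 8.** There are constants $K$ and $\gamma>0$, depending only on $p$, such that the following holds for large $\ell$ and $|c-1|\le1/\ell$. Put $h=\lfloor\ell/K\rfloor$. With probability at least $\gamma$, all the trees have height less than $h$, and the eventual period of $v_0$ is a divisor of $\ell$ larger than $h$.

*Proof.* Let $x_t=P(\text{height}(\mathbb T)\ge t)$. Then $x_{t+1}=1-e^{-cx_t}\le cx_t/(1+cx_t/2)$, so $1/x_{t+1}\ge1/(cx_t)+1/2$. It follows that
$$x_t\le6/t\qquad(1\le t\le\ell).$$
The event that all trees have height less than $h$ thus has probability at least $(1-6/h)^\ell\ge e^{-7K}$. Condition on this event. The trees remain independent and identically distributed.

No vertex off the cycle fires after time $h-2$. By Lemma 1(a), for $t\ge t_1:=h+p$, the vertex $v_{i+1}$ fires at $t+1$ if and only if $v_i$ fires at $t$. So the eventual period of $v_0$ is the least period $d$ of the cyclic word
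$$\xi_i=\mathbf 1[v_i\text{ fires at }t_1].$$
In particular $d\mid\ell$. The law of $\xi$ is rotation invariant, and $\xi_i$ depends only on the trees and initial states at $v_{i-t_1},\dots,v_i$.

*Activity survives with probability bounded below.* Put $t_0=25p$. Call a cycle vertex *heavy* if its tree has height at least $24p$. This has probability at most $1/(4p)$. Suppose $v_i$ fires at $t\ge t_0$. By Lemma 1(a), $v_{i+1}$ fires at $t+1$ if it is not heavy, and at some time $\ge t+1-p$ in any case.

Consider the following two independent events.

- The vertices $v_0,\dots,v_{t_0}$ have trivial trees and initial states $0,p,\dots,p$. This has probability at least $(e^{-2}/\kappa)^{t_0+1}$.
- For each $1\le r<\ell-t_0$, at most $r/(2p)$ of $v_{t_0+1},\dots,v_{t_0+r}$ are heavy. This has probability at least $1/2$, by the maximal inequality for averages of independent identically distributed nonnegative variables.

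When both occur, $v_{t_0}$ fires at time $t_0$. Moreover, whenever it fires at a time $t\ge t_0$, the vertex $v_{t_0+r}$ fires at a time $\ge t+r/2$, for each $r\le\ell$. So firing continues forever and $d>1$. Hence $P(d>1)\ge\gamma_0$, where $\gamma_0>0$ does not depend on $K$.

*Short periods are unlikely.* Take $K=4k$. For $h\ge p$, the restrictions of $\xi$ to the intervals $I_r=[4hr,4hr+2h)$, $0\le r<k$, are independent.

Fix $2\le j\le h$. If $d=j$, the word on $I_0$ prescribes the word $w$ on each other $I_r$. This $w$ has length $2h$ and is a factor of a sequence of least period $j$.

Such a word cannot occur at two positions whose difference lies strictly between $0$ and $j$. The overlap would have length at least $j$, and would give that sequence a smaller period. By rotation invariance, $w$ therefore occurs at a given position with probability at most $1/j$. So $P(d=j)\le j^{-(k-1)}$.

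Choose $k$ with $\sum_{j\ge2}j^{-(k-1)}\le\gamma_0/2$. The lemma follows with $\gamma=e^{-7K}\gamma_0/2$. ∎

### 7.2 Proof of Theorem 2(a)

Let $N=\lfloor\min\{n^{1/100},1/|c-1|\}\rfloor$. For large $n$ we have $\ln N\ge\Lambda/101$, and $e^{-2}\le c^\ell\le e$ for $\ell\le N$.

Call a cycle of $D$ *good* if its length $\ell$ lies in $[\sqrt N,N]$ and its entire upstream graph consists of the cycle and disjoint trees satisfying the conclusion of Lemma 8. Distinct good cycles are vertex-disjoint.

Condition on the presence of one specified cycle, or of two disjoint ones, and explore upstream to depth $N$. The corresponding Galton–Watson forest has expected size $O(N^2)$, so whp it has at most $n^{1/10}$ vertices. The exploration can therefore be coupled to it with error $o(1)$, uniformly in the cycles.

Let $Q$ be the number of good cycles. By Lemma 8 and this coupling,
$$EQ\ge(1-o(1))\gamma\sum_{\sqrt N\le\ell\le N}\frac{c^\ell}{\ell}=\Omega(\ln N),\qquad E[Q(Q-1)]\le(1+o(1))(EQ)^2.$$
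By Chebyshev's inequality, whp $Q=\Omega(\ln N)$. The periods $d_1,\dots,d_Q$ of the good cycles exceed $\sqrt N/K$. Hence whp $\sum_i\ln d_i=\Omega(\ln^2N)$, with a constant depending only on $p$.

We compare the product of the $d_i$ with their least common multiple, following Erdős and Turán [8]. (See [9] for a related use of their theorem in Boolean networks.) Let $Q_r$ be the number of good cycles whose length is divisible by $r$. Each $d_i$ divides the length of its cycle, so counting prime powers gives
$$\ln\alpha\ge\ln\operatorname{lcm}(d_1,\dots,d_Q)\ge\sum_i\ln d_i-\sum_{r\ge2}(Q_r-1)^+\ln r.$$
Counting cycles and disjoint pairs of cycles gives $EQ_r\le3\ln N/r$ and $E[Q_r(Q_r-1)]\le(3\ln N/r)^2$. Use the first bound for $r\le\ln N$ and the second for $r>\ln N$. The subtracted sum then has expectation $O(\ln N\,(\ln\ln N)^2)=o(\ln^2N)$. Markov's inequality completes the proof. ∎

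### 7.3 Proof of Theorem 2(b)

Put $\varepsilon=1-c\ge n^{-\beta}$, so that $\Lambda=\ln(1/\varepsilon)$. The *excess* of a digraph is its number of arcs minus its number of vertices.

Fix a multidigraph with $m$ arcs and excess $k$. Summing over the lengths of the $m$ paths, the expected number of its subdivisions in $D$ is at most
$$n^{m-k}(n\varepsilon)^{-m}=n^{-k}\varepsilon^{-m}.\tag{12}$$

The *core* is the set of vertices reachable from cycles. Vertices outside the core eventually stop firing. Every core vertex has an input in the core. Call it a *merge* if it has at least two.

For a core vertex $v$, let $G_v$ be the digraph induced by the core vertices from which $v$ is reachable. Its excess is at least its number of merges.

Walk backwards from $v$ in $G_v$ until a vertex repeats. This gives a subgraph of excess 0, which subdivides a multidigraph with at most two arcs. If the subgraph is not all of $G_v$, some unused arc points into it. Follow that arc backwards, and continue until reaching a vertex already seen. This raises the excess by 1 and adds at most three arcs to the multidigraph.

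So if $G_v$ has at least $k$ merges, then $D$ contains a subdivision of one of boundedly many multidigraphs with excess $k$ and at most $3k+2$ arcs. Fix $k$ with $k(1-3\beta)>2\beta$. By (12), whp every $G_v$ has fewer than $k$ merges.

In the same way, a merge on a cycle yields a subdivision with excess 1 and at most three arcs. So whp no cycle contains a merge. In particular, the cycles are disjoint.

Assume these two properties, and let $\Pi$ be the product of the cycle lengths. By Lemma 1(a), a vertex with exactly one core input eventually copies that input with delay 1. So the eventual period on each cycle divides its length.

Suppose the inputs of a merge have eventual periods dividing $M$. Its states at large multiples of $M$ are iterates of a map on a set of size $\kappa$, so its eventual period divides $\kappa!\,M$. By induction in topological order, $\alpha$ divides $(\kappa!)^k\,\Pi$.

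Put $z=1/\Lambda$ and expand $\Pi^z=\prod_{\mathcal C}\big(1+(|\mathcal C|^z-1)\big)$, where $\mathcal C$ ranges over the cycles of $D$. Disjoint cycles occur independently, so
$$E[\Pi^z;\ \text{cycles disjoint}]\le\exp\Big(\sum_{\ell\ge1}\ell^{z-1}e^{-\varepsilon\ell}\Big)\le\exp\big(\Gamma(z)\varepsilon^{-z}\big)\le e^{e\Lambda}.$$
Since $e<3$, Markov's inequality gives $\ln\Pi\le3\Lambda^2$ whp. Hence $\ln\alpha\le4\Lambda^2$ whp. ∎

### 7.4 Proof of Theorem 2(c)

Let $\varepsilon=n^{-\beta}$ and $t\ge2p$. If $f(t)\ge\varepsilon$, then $f(t+1)\ge b\varepsilon$ by (2). If $f(t)<\varepsilon$, then $f(t+1)\ge e^{-A\varepsilon}f(t)$ by (3), for a constant $A=A(p)$. By (1), $f(2p)\ge\varepsilon$ for large $n$. Induction gives
$$f(t)\ge b\varepsilon e^{-A\varepsilon t}\qquad(t\ge2p).$$

Choose $C_4>0$ with $2\beta+2AC_4<1/2$, and let $t=\lfloor C_4\varepsilon^{-1}\ln n\rfloor$. Then $f(t)\ge bn^{-\beta-AC_4}$. Take $m=\lceil n^{\beta+2AC_4}\rceil$ independent copies of $\mathbb T$. Whp one of their roots fires at time $t$.

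The expected total size of these trees is $m/\varepsilon=o(\sqrt n)$. They can therefore be coupled so that whp they equal the upstream graphs of the vertices $1,\dots,m$ of $D$. The root of a finite tree eventually stops firing, so whp $\tau>t$. ∎
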